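# The remaining half of the Shapiro–Sundberg conjecture, and the component of the compact composition operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shapiro and Sundberg conjectured in 1990 that two composition operators on $H^2$ lie in the same component if and only if their difference is compact. The "only if" part was disproved in 2003. We prove the "if" part for arbitrary symbols. We also show that a composition operator lies in the component of the compact ones exactly when it is not isolated and its symbol has no finite angular derivative. Finally, we show that every isolated composition operator is essentially isolated, and we give an isolation criterion that needs neither univalence nor smoothness.

## 1. Introduction

Let $\mathcal S$ be the set of analytic self-maps of the unit disc $\mathbb D$, and let $C_\varphi f=f\circ\varphi$. We give $\mathcal C=\{C_\varphi:\varphi\in\mathcal S\}$ the operator norm topology of $H^2$, and write $\|\cdot\|_e$ for the essential norm. Let $m$ and $A$ be normalized length on $\mathbb T$ and normalized area on $\mathbb D$. Put
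$$k_a(z)=\frac{\sqrt{1-|a|^2}}{1-\bar az},\qquad \sigma_a(z)=\frac{a-z}{1-\bar az},\qquad d\lambda(a)=\frac{dA(a)}{1-|a|^2}.$$

A symbol $\varphi$ is *non-extreme* if $\int\log(1-|\varphi|)\,dm>-\infty$. It has a *finite angular derivative* at $\zeta\in\mathbb T$ if
$$\liminf_{z\to\zeta}\frac{1-|\varphi(z)|}{1-|z|}<\infty .$$
In that case the Julia–Carathéodory theorem gives $\alpha\in\mathbb T$ with $\varphi(z)-\alpha=O(1-|z|)$ in each Stolz angle at $\zeta$.

### Previous results

Berkson [2] proved that $C_\varphi$ is isolated in $\mathcal C$ if $|\varphi|=1$ on a set of positive measure. MacCluer [12] proved that operators in the same component have the same finite angular derivatives.

Shapiro and Sundberg [15] showed that the compact composition operators form a path connected set. They also showed that non-extreme symbols give non-isolated operators, and that sufficiently regular univalent extreme symbols give isolated ones. They proposed:

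> **Conjecture.** $C_\varphi$ and $C_\psi$ lie in the same component of $\mathcal C$ if and only if $C_\varphi-C_\psi$ is compact.

Bourdon [3] and Moorhouse and Toews [13] disproved the "only if" part. The "if" part is recorded as open in [1, §5]. It is known under boundary regularity assumptions on the symbols (see [1, 9]), and to our knowledge it has remained open in general.

Compact differences have since been characterized by Choe, Choi, Koo and Yang [6], and in terms of reproducing kernels by Choe, Choi, Koo and Park [4]. Li and Shi [11] give uniform essential norm estimates. The pairs for which the straight segment of symbols gives a continuous path are characterized in [5].

Let $\mathcal C_K$ be the component that contains the compact composition operators. Gallardo-Gutiérrez, González, Nieminen and Saksman [7] constructed non-compact members of $\mathcal C_K$ and asked for a determination of all of them [7, Problem 5.4]. By [5], no polygonal path of symbols leads from a compact operator to a non-compact one.

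### New results

**Theorem A.** *Let $\varphi,\psi\in\mathcal S$ and suppose that $C_\varphi-C_\psi$ is compact. Then there is a norm continuous path in $\mathcal C$ from $C_\varphi$ to $C_\psi$ consisting of compact perturbations of $C_\varphi$.*

**Theorem B.** *For $\varphi\in\mathcal S$ the following are equivalent.*

1. *$C_\varphi\in\mathcal C_K$.*
2. *A norm continuous path in $\mathcal C$ joins $C_\varphi$ to a compact operator.*
3. *$\varphi$ has no finite angular derivative, and $C_\varphi$ is not isolated.*
4. *$C_\varphi$ is a norm limit of operators whose symbols are non-extreme and have no finite angular derivative.*

*In particular, for non-extreme $\varphi$, we have $C_\varphi\in\mathcal C_K$ if and only if $\varphi$ has no finite angular derivative.*

**Theorem C.** *Let $\varphi\in\mathcal S$.*

1. *With an absolute constant $C_0$,*
$$\inf_{\psi\ne\varphi}\|C_\varphi-C_\psi\|\le C_0\inf_{\psi\ne\varphi}\|C_\varphi-C_\psi\|_e .$$
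*Thus isolated composition operators are essentially isolated.*
2. *$C_\varphi$ is non-isolated if and only if it lies in the closure of the set of operators with non-extreme symbols.*
3. *If $\lambda\{a:\|C_\varphi k_a\|_2\ge\varepsilon\}=\infty$ for some $\varepsilon>0$, then $\|C_\varphi-C_\psi\|_e\ge\varepsilon$ for every $\psi\neq\varphi$.*

Part 1 is the $H^2$ counterpart of a theorem of Hosokawa, Izuchi and Zheng [8] for $H^\infty$. We do not classify all the other components of $\mathcal C$, and we do not claim that the condition in part 3 is necessary for isolation.

### Method

Our kernel estimates resemble those of Laitila, Nieminen, Saksman and Tylli [10]. They detect non-compactness on normalized kernels, and control the images of the kernels by splitting the circle into a small set carrying the hump and its complement. Our estimates are uniform along a path of symbols. In Theorem B the small set is an arc that glides around the circle, a device that also appears in the examples of [7].

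The new ingredient is the path
$$\chi_s=\frac{\varphi+sw\psi}{1+sw},\qquad 0<s<\infty,$$
where $w$ is analytic and has the same boundary argument as $1-\varphi\bar\psi$. Its boundary values run along the hyperbolic geodesics from $\varphi(\zeta)$ to $\psi(\zeta)$. Along this path all kernel differences are dominated pointwise by those of the pair $(\varphi,\psi)$.

## 2. The kernel test

The functions $e_a(z)=zk_a(z)$ are unit vectors in $H^2$ and tend weakly to $0$ as $|a|\to1$. Define
$$\Delta_a(\varphi,\psi)=e_a\circ\psi-e_a\circ\varphi=\frac{\sqrt{1-|a|^2}\,(\psi-\varphi)}{(1-\bar a\varphi)(1-\bar a\psi)},$$
$$d(\varphi,\psi)=\sup_{a\in\mathbb D}\|\Delta_a(\varphi,\psi)\|_2,\qquad d_e(\varphi,\psi)=\limsup_{|a|\to1}\|\Delta_a(\varphi,\psi)\|_2 .$$
Taking $a=0$ gives $\|\varphi-\psi\|_2\le d(\varphi,\psi)$, so $d$ is a metric on $\mathcal S$. For $T=C_\psi-C_\varphi$ we have
$$Tk_a=\bar a\,\Delta_a(\varphi,\psi),\qquad T\sigma_a=-\sqrt{1-|a|^2}\,\Delta_a(\varphi,\psi).\tag{1}$$

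The next lemma is a form of the reproducing kernel thesis of [4]; see also [11]. We include a short proof of the version we need. Write $K_x(z)=(1-\bar xz)^{-1}$.

**Lemma 1.** *Let $T=C_\psi-C_\varphi$. With an absolute constant $C_0$,*
$$d(\varphi,\psi)\le\|T\|\le\|K_{\varphi(0)}-K_{\psi(0)}\|_2+C_0\,d(\varphi,\psi).$$
*Hence $d$ induces the topology of $\mathcal C$. Moreover $d_e(\varphi,\psi)\le\|T\|_e$, and $T$ is compact if and only if $d_e(\varphi,\psi)=0$.*

*Proof.* The lower bounds follow by testing on $e_a$. For the rest, let $\rho(a,b)=|\sigma_a(b)|$ and $d\tau=dA/(1-|a|^2)^2$. Given $f\in H^2$, put
$$F(a)=\sup\{(1-|b|^2)|f'(b)|:\rho(a,b)\le 10/11\}.$$
The sub-mean value inequality gives $F(a)^2\le C\int_{\rho(a,b)<11/12}|f'(b)|^2\,dA(b)$. By Fubini's theorem,
$$\int F^2\,d\lambda\le C\int|f'(b)|^2(1-|b|^2)\,dA(b)\le C\|f\|_2^2.\tag{2}$$

We claim that every functional $Lg=\xi g'(x)-\eta g'(y)$, with $x,y\in\mathbb D$ and $\xi,\eta\in\mathbb C$, satisfies
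$$|Lf|^2\le CI,\qquad\text{where } I=\int_{\mathbb D}|L\sigma_a|^2F(a)^2\,d\tau(a).\tag{3}$$
The statement is Möbius invariant, so we may assume $x=0$. Then
$$L\sigma_a=-(1-|a|^2)\Big(\xi-\frac{\eta}{(1-\bar ay)^2}\Big)=-(1-|a|^2)\big((\xi-\eta)-2\eta y\bar a-\cdots\big).$$
Let $M=\max_{|b|\le3/4}|f'(b)|$. For $|a|<1/2$ we have $F(a)\ge\frac7{16}M$. Orthogonality of the powers of $\bar a$ on this disc gives
$$I\ge cM^2\big(|\xi-\eta|^2+|\eta y|^2\big).$$

If $\rho(x,y)=|y|\le1/2$, Cauchy's estimate gives $|Lf|\le M|\xi-\eta|+4M|\eta y|$, and (3) follows. If $\rho(x,y)>1/2$, then $|\xi|\le|\xi-\eta|+2|\eta y|$, so $|\xi f'(x)|^2\le CI$. Moving $y$ to the origin instead gives $|\eta f'(y)|^2\le CI$. This proves (3).

Apply (3) to $Lg=(Tg)'(z)$ and integrate against $2\log(1/|z|)\,dA(z)$. The Littlewood–Paley identity and (1) give
$$\|Tf\|_2^2\le|Tf(0)|^2+C\int\|\Delta_a(\varphi,\psi)\|_2^2\,F(a)^2\,d\lambda(a).\tag{4}$$
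With (2), this is the upper bound for $\|T\|$. The topologies agree because $|\varphi(0)-\psi(0)|\le d(\varphi,\psi)$.

Finally suppose $d_e(\varphi,\psi)=0$ and $f_n\to0$ weakly. Then $Tf_n(0)\to0$, and the associated functions $F_n$ tend to $0$ locally uniformly. By (2) and (4), $\|Tf_n\|_2\to0$. So $T$ is compact. ∎

## 3. Analytic geodesics

Fix distinct $\varphi,\psi\in\mathcal S$. For an analytic function $v$ on $\mathbb D$ and $a\in\mathbb D$, write
$$v_a=v\,\frac{1-\bar a\psi}{1-\bar a\varphi}.$$
Note that $v_0=v$. Call $v$ *admissible* if $\operatorname{Re}v_a\ge-\frac12$ on $\mathbb D$ for every $a\in\mathbb D$.

**Lemma 2.** *If $v$ is admissible, then $\chi[v]=(\varphi+v\psi)/(1+v)$ belongs to $\mathcal S$, and*
$$\Delta_a(\varphi,\chi[v])=\frac{v_a}{1+v_a}\,\Delta_a(\varphi,\psi),\qquad\Big|\frac{v_a}{1+v_a}\Big|\le1.\tag{5}$$

*Proof.* Admissibility gives $|1+v_a|\ge\max(\frac12,|v_a|)$. In particular $\chi=\chi[v]$ is analytic. Direct computation gives
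$$\chi-\varphi=\frac{v}{1+v}(\psi-\varphi),\qquad 1-\bar a\chi=(1-\bar a\varphi)\frac{1+v_a}{1+v}.$$
For fixed $z$, the second identity shows that
$$\inf_{a\in\mathbb D}|1-\bar a\chi(z)|\ge\frac{1-|\varphi(z)|}{2|1+v(z)|}>0 .$$
This forces $|\chi(z)|<1$. Substituting both identities into the formula for $\Delta_a$ gives (5). ∎

Since $\varphi\ne\psi$ almost everywhere on $\mathbb T$, the function
$$\theta=\operatorname{Arg}(1-\varphi\bar\psi)\in[-\pi/2,\pi/2]$$
is defined almost everywhere. Let $\ell\in H^2$ satisfy $\operatorname{Im}\ell=\theta$ on $\mathbb T$ and $\operatorname{Re}\ell(0)=0$. Set
$$w=e^{\ell}.$$
Then $w$ has finite nonzero boundary values almost everywhere, and $\log|w|\in L^1(\mathbb T)$. Interchanging $\varphi$ and $\psi$ replaces $w$ by $1/w$.

**Lemma 3.** *On $\mathbb D$ we have $\operatorname{Re}w_a\ge0$ for every $a\in\mathbb D$, and*
$$\operatorname{Re}\big(w(1-\bar\varphi\psi)\big)\ge|w|\,|\varphi-\psi|.\tag{6}$$

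*Proof.* The function
$$\Theta=\operatorname{Im}\ell+\operatorname{Arg}(1-\bar a\psi)-\operatorname{Arg}(1-\bar a\varphi)$$
is a harmonic argument of $w_a$, and $|\Theta|\le\pi/2+2\arcsin|a|<3\pi/2$. Almost everywhere on $\mathbb T$, $w$ is a positive multiple of $1-\varphi\bar\psi$. Hence $w_a$ is a positive multiple of
$$\frac{(1-|a|^2)(1-\varphi\bar\psi)}{(1-\bar a\varphi)(1-a\bar\psi)}=1-\sigma_a(\varphi)\overline{\sigma_a(\psi)},$$
whose real part is nonnegative. So $\cos\Theta\ge0$ almost everywhere on $\mathbb T$, and therefore $|\Theta|\le\pi/2$ there. As $\Theta$ is bounded and harmonic, the same bound holds in $\mathbb D$.

For (6), use the identity
$$(1-|\varphi|^2)\,w_a=w(1-\bar\varphi\psi)+w(\varphi-\psi)\,\frac{\bar a-\bar\varphi}{1-\bar a\varphi}.$$
At a fixed point of $\mathbb D$, the last fraction ranges over all of $\mathbb D$ as $a$ does. Take real parts and then the infimum over $a$. ∎

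Thus $sw$ is admissible for every $s>0$. Put $\chi_s=\chi[sw]$. Interchanging $\varphi$ and $\psi$ turns $\chi_s$ into $\chi_{1/s}$. We call $\chi_1$ the *midpoint* of $\varphi$ and $\psi$; it does not depend on their order.

**Proposition 4.** *The maps $\chi_s\in\mathcal S$ have the following properties.*

- (i) *$\chi_s\ne\varphi$, and $|\Delta_a(\varphi,\chi_s)|\le|\Delta_a(\varphi,\psi)|$ pointwise.*
- (ii) *$d(\chi_s,\chi_t)\le\frac12|\log(s/t)|\,d(\varphi,\psi)$.*
- (iii) *As $s\to0$, we have $\chi_s\to\varphi$ in $H^2$ and $\limsup d(\varphi,\chi_s)\le d_e(\varphi,\psi)$.*
- (iv) *$\chi_s$ is non-extreme.*
- (v) *If $\varphi$ has no finite angular derivative at $\zeta$, then neither has $\chi_s$.*

*Proof.* (i) This is immediate from (5).

(ii) This follows from (5) and
$$\Big|s\frac{\partial}{\partial s}\frac{sw_a}{1+sw_a}\Big|=\frac{s|w_a|}{|1+sw_a|^2}\le\frac{s|w_a|}{1+s^2|w_a|^2}\le\frac12 .$$

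(iii) Since $w$ is finite almost everywhere on $\mathbb T$, dominated convergence gives $\|\chi_s-\varphi\|_2\to0$. Fix $r<1$. Uniformly for $|a|\le r$,
$$\|\Delta_a(\varphi,\chi_s)\|_2\le(1-r)^{-2}\|\chi_s-\varphi\|_2\to0.$$
For $|a|>r$ use (i). Then let $r\to1$.

(iv) Expanding $|1+sw|^2-|\varphi+sw\psi|^2$ and using (6), we obtain on $\mathbb D$
$$|1+sw|^2(1-|\chi_s|^2)\ge(1-|\varphi|^2)+s^2|w|^2(1-|\psi|^2)+2s|w|\,|\varphi-\psi|.\tag{7}$$
So almost everywhere on $\mathbb T$,
$$1-|\chi_s|^2\ge\frac{2s|w|\,|\varphi-\psi|}{(1+s|w|)^2}.$$
The logarithm of the right side is integrable, because $\log|w|$ and $\log|\varphi-\psi|$ are.

(v) Suppose that $\chi_s$ has a finite angular derivative at $\zeta$ and $\varphi$ does not. All limits below are taken as $z\to\zeta$ in a fixed Stolz angle. Each of the three terms on the right of (7) is then $O\big((1-|z|)|1+sw|^2\big)$.

Since $(1-|\varphi|)/(1-|z|)\to\infty$, the first term shows that $|w|\to\infty$. The second term then gives $1-|\psi|=O(1-|z|)$, so $\psi=\alpha+O(1-|z|)$ for some $\alpha\in\mathbb T$. The third term gives
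$$|\varphi-\psi|\le C(1-|z|)\,|w|.\tag{8}$$

Put $G=1-\bar\alpha\varphi$. As $|G|\ge1-|\varphi|$, we have $1-|z|=o(|G|)$. Consequently
$$|\varphi-\psi|=(1+o(1))|G|,\qquad 1-\bar\varphi\psi=(1+o(1))\,\overline G .$$
Now (6) gives $\operatorname{Re}(w/G)\ge(1-o(1))|w/G|$. Hence the principal logarithm $q=\operatorname{Log}(w/G)$ is analytic near $\zeta$ in the Stolz angle, and $\operatorname{Im}q\to0$.

Apply the gradient estimate for harmonic functions to $\operatorname{Im}q$ on discs of radius $c(1-r)$ about $r\zeta$. It gives $(1-r)q'(r\zeta)\to0$. Integrating,
$$\log|(w/G)(r\zeta)|=o\Big(\log\frac1{1-r}\Big).$$
But (8) says that $|(w/G)(r\zeta)|\ge c/(1-r)$ for $r$ near $1$. This is a contradiction. ∎

## 4. Proofs of Theorems A and C

**Proof of Theorem A.** We may assume $\varphi\ne\psi$. By Lemma 1, $d_e(\varphi,\psi)=0$. Put $\chi_0=\varphi$ and $\chi_\infty=\psi$.

The map $s\mapsto\chi_s$ is $d$-continuous on $(0,\infty)$ by Proposition 4(ii). It is continuous at $0$ by (iii), and at $\infty$ by (iii) with $\varphi$ and $\psi$ interchanged. By Lemma 1, $s\mapsto C_{\chi_s}$ is norm continuous on $[0,\infty]$. By (i), $d_e(\varphi,\chi_s)=0$, so each $C_{\chi_s}-C_\varphi$ is compact. ∎

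**Proof of Theorem C.** For any $\psi\ne\varphi$, Lemma 1 and Proposition 4(iii) give
$$\limsup_{s\to0}\|C_{\chi_s}-C_\varphi\|\le C_0\|C_\psi-C_\varphi\|_e.\tag{9}$$

*Part 1.* This follows from (9), since $\chi_s\ne\varphi$.

*Part 2.* The maps $\chi_s$ are non-extreme. So (9) shows that every non-isolated operator is a limit of operators with non-extreme symbols.

The converse is trivial when $\varphi$ is extreme. When $\varphi$ is non-extreme, it is the result of [15] quoted above, which can be seen as follows. Let $Q$ be outer with $|Q|=1-|\varphi|$ on $\mathbb T$. For $0<t<1$ we have $\varphi+tQ\in\mathcal S$, and on $\mathbb T$
$$|\Delta_a(\varphi,\varphi+tQ)|\le\frac t{1-t}\,|k_a\circ\varphi| .$$
Hence $d(\varphi,\varphi+tQ)\to0$ as $t\to0$.

*Part 3.* Suppose $\|C_\psi-C_\varphi\|_e<\varepsilon'<\varepsilon$ for some $\psi\neq\varphi$, and let $\chi$ be the midpoint. By (1), Lemma 1 and Proposition 4(i), we have $\|C_\chi k_a-C_\varphi k_a\|_2\le\varepsilon'$ for all $a$ outside a compact subset of $\mathbb D$. Hence $\|C_\chi k_a\|_2\ge\varepsilon-\varepsilon'$ on a set of infinite $\lambda$-measure. However, $\chi$ is non-extreme, so
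$$\int\|C_\chi k_a\|_2^2\,d\lambda(a)=\int_{\mathbb T}\sum_{n\ge0}\frac{|\chi|^{2n}}{n+1}\,dm\le1+\int_{\mathbb T}\log\frac1{1-|\chi|^2}\,dm<\infty .$$
This is a contradiction. ∎

**Examples for part 3.**

(a) Suppose $|\varphi|=1$ on a set $E$ with $m(E)>0$. The bounded function $a\mapsto\|C_\varphi k_a\|_2^2$ has mean at least $m(E)$ on every circle $|a|=r$. So part 3 applies whenever $\varepsilon^2<m(E)$. This recovers Berkson's theorem.

(b) Let $N_\varphi$ be the Nevanlinna counting function. Shapiro's lower estimate [14] states that $\|C_\varphi k_a\|_2^2\ge cN_\varphi(a)/(1-|a|)$ for $|a|$ near $1$. So $C_\varphi$ is isolated whenever
$$\lambda\{a:N_\varphi(a)\ge\varepsilon(1-|a|)\}=\infty\quad\text{for some }\varepsilon>0 .$$

For instance, let $\varphi$ be univalent, with image containing a $C^2$ domain $\{re^{it}:1-r>\kappa(t)\}$ for which $\int\log\kappa=-\infty$. This is the kind of symbol treated in [15]. Hopf's lemma gives $N_\varphi(re^{it})\ge c(1-r)$ where $1-r>2\kappa(t)$, and that set has infinite $\lambda$-measure.

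## 5. The component of the compact operators

When $d_e(\varphi,\psi)>0$, the path $\chi_s$ may jump at $s=0$. To avoid the jump we switch on the parameter $s$ along a growing arc of the circle. This needs two lemmas.

**Lemma 5.** *If $\varphi$ has no finite angular derivative at $\zeta$, then $\sup_a\int_J|k_a\circ\varphi|^2\,dm\to0$ as the arc $J$ centred at $\zeta$ shrinks to $\zeta$.*

*Proof.* Let $J$ have length $2(1-r)$. On $J$ the Poisson kernel of the point $r\zeta$ is at least $1/(4(1-r))$. Also
$$|k_a\circ\varphi|^2\le\operatorname{Re}\frac{1+\bar a\varphi}{1-\bar a\varphi},$$
and the right side is a bounded positive harmonic function. Therefore
$$\int_J|k_a\circ\varphi|^2\,dm\le4(1-r)\operatorname{Re}\frac{1+\bar a\varphi(r\zeta)}{1-\bar a\varphi(r\zeta)}\le\frac{8(1-r)}{1-|\varphi(r\zeta)|}\to0 .\qquad∎$$

The second lemma provides analytic cut-off functions. It is proved by the standard $H^1$ duality and a change of contour.

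**Lemma 6.** *Let $0<\delta\le1$ almost everywhere on $\mathbb T$, with $\log\delta\in L^1$. There is a set $Z\subset\mathbb T$ of full measure with the following property. For every arc $J$ with endpoints in $Z$, there are $H\in H^\infty$ and $M\ge1$ such that*
$$|H-\mathbf 1_J|\le M\delta\quad\text{almost everywhere on }\mathbb T.$$

*Proof.* Let $Q$ be outer with $|Q|=\delta$, and let $Z$ be the set where $Q$ has a nonzero radial limit. Let $\Gamma$ be the path along two radii from the initial point of $J$, through $0$, to the end point of $J$. Then $1/Q$ is bounded on $\Gamma$.

By the Fejér–Riesz inequality, $f\mapsto\int_\Gamma (f/Q)\,dz$ is a bounded functional on $H^1$. By the Hahn–Banach theorem it equals $\int_{\mathbb T}fb\,dz$ for some $b\in L^\infty$. Taking $f=z^nQ$ gives
$$\int_{\mathbb T}z^nQb\,dz=\int_\Gamma z^n\,dz=\int_Jz^n\,dz\qquad(n\ge0).$$
So all negative Fourier coefficients of $H=\mathbf 1_J-Qb$ vanish. Take $M=\max(1,\|b\|_\infty)$. ∎

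**Proposition 7.** *Let $\varphi\ne\psi$, with $\varphi$ non-extreme. Suppose that for every $\zeta\in\mathbb T$,*
$$\sup_a\int_J|\Delta_a(\varphi,\psi)|^2\,dm\to0\quad\text{as the arc $J$ centred at $\zeta$ shrinks to }\zeta.\tag{10}$$
*Then there is a $d$-continuous path $(\gamma_t)_{0\le t\le2}$ in $\mathcal S$ from $\varphi$ to the midpoint of $\varphi$ and $\psi$, with $d(\varphi,\gamma_t)\le d(\varphi,\psi)$ for all $t$.*

*Proof.* **Step 1: construction.** On $\mathbb T$ put
$$\delta=\frac{1-|\varphi|}{2(1+|w|)}.$$
Then $\log\delta\in L^1$, and $|w_a|\delta\le1$ for every $a$.

Take $Z$ from Lemma 6, fix $\zeta_*\in Z$, and identify $\zeta_*e^{2\pi ix}$ with $x\in[0,1)$. Choose points $x_j\in Z$, $j\ge1$, that are dense in $(0,1)$. Let $H_j$ and $M_j$ be given by Lemma 6 for the arc $(0,x_j)$, and put $c_j=2^{-j-2}/M_j$.

For $0\le t\le1$ define
$$h_t=\sum_jc_j(t-x_j)_+H_j,\qquad u_t=\sum_jc_j(t-x_j)_+\mathbf 1_{(0,x_j)}.$$
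The first series converges in $H^\infty$, since $\|H_j\|_\infty\le2M_j$. For $1\le t\le2$ define
$$h_t=(2-t)h_1+(t-1),\qquad u_t=(2-t)u_1+(t-1).$$
Then $h_0=0$ and $h_2=1$. With $r_t=h_t-u_t$, we have almost everywhere on $\mathbb T$
$$0\le u_t\le1,\quad |u_t-u_s|\le|t-s|,\quad |w_ar_t|\le\tfrac14,\quad |w_a(r_t-r_s)|\le\tfrac14|t-s|.\tag{11}$$

**Step 2: $wh_t$ is admissible.** For $\varepsilon>0$ let $y=w_a/(1+\varepsilon w_a)$. By Lemma 3, $y\in H^\infty$, $\operatorname{Re}y\ge0$ and $|y|\le|w_a|$. On $\mathbb T$,
$$\operatorname{Re}(yh_t)=u_t\operatorname{Re}y+\operatorname{Re}(yr_t)\ge-\tfrac14 .$$
Since $yh_t$ is bounded, the same inequality holds in $\mathbb D$. Letting $\varepsilon\to0$ gives $\operatorname{Re}(w_ah_t)\ge-\frac14$.

Set $\gamma_t=\chi[wh_t]$. Then $\gamma_0=\varphi$ and $\gamma_2=\chi_1$. By Lemma 2, $\gamma_t\in\mathcal S$ and
$$\Delta_a(\varphi,\gamma_t)=\mu_{t,a}\,\Delta_a(\varphi,\psi),\qquad \mu_{t,a}=\frac{w_ah_t}{1+w_ah_t},\qquad|\mu_{t,a}|\le1 .$$
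In particular $d(\varphi,\gamma_t)\le d(\varphi,\psi)$.

**Step 3: continuity.** By (11) and $\operatorname{Re}w_a\ge0$, we have on $\mathbb T$
$$|1+w_ah_t|\ge|1+u_tw_a|-\tfrac14\ge\tfrac34\max(1,u_t|w_a|).$$
Hence
$$|\mu_{t,a}-\mu_{s,a}|=\frac{|w_a(h_t-h_s)|}{|1+w_ah_t|\,|1+w_ah_s|}\le\frac{2|w_a|\,|u_t-u_s|}{\max(1,u_s|w_a|)}+|t-s|.\tag{12}$$

Fix $s\in[0,2]$. If $s>1$, then $u_s\ge s-1$. So (12) is $O(|t-s|)$ uniformly in $a$ and on $\mathbb T$, which gives continuity at $s$.

Let $s\le1$ and $0<\eta<1/2$, and let $J$ be the arc $(s-\eta,s+\eta)$ modulo $1$. A point $x\in(0,1)$ outside $J$ is of one of two kinds.

- If $x\le s-\eta$, then $u_s(x)\ge c_j(s-x_j)>0$, where $j$ is a fixed index with $x_j\in(s-\eta,s)$.
- If $x\ge s+\eta$, then $u_t(x)=u_s(x)=0$ whenever $|t-s|<\eta$.

So for $|t-s|<\eta$, (12) gives $|\mu_{t,a}-\mu_{s,a}|\le C_J|t-s|$ outside $J$, with $C_J$ independent of $a$. On $J$ we use the bound $2$. Since $\Delta_a(\gamma_s,\gamma_t)=(\mu_{t,a}-\mu_{s,a})\Delta_a(\varphi,\psi)$, we obtain
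$$d(\gamma_s,\gamma_t)^2\le4\sup_a\int_J|\Delta_a(\varphi,\psi)|^2\,dm+C_J^2|t-s|^2\,d(\varphi,\psi)^2 .$$
Let $t\to s$, and then let $\eta\to0$ using (10). ∎

**Proof of Theorem B.** Let $\mathcal N$ be the set of non-extreme symbols with no finite angular derivative. It contains the constant $0$.

(2)⇒(1) is trivial.

(1)⇒(3). The connected set $\mathcal C_K$ has more than one point, so it contains no isolated point. It contains the operator with symbol $0$, so MacCluer's theorem shows that $\varphi$ has no finite angular derivative.

(3)⇒(4). Choose $\psi_n\ne\varphi$ with $d(\varphi,\psi_n)\to0$, and let $\varphi_n$ be the midpoint of $\varphi$ and $\psi_n$. By Proposition 4(iv) and (v), $\varphi_n\in\mathcal N$. By (i), $d(\varphi,\varphi_n)\to0$.

(4)⇒(2). Let $\varphi_n\in\mathcal N$, $n\ge1$, satisfy $d(\varphi_n,\varphi)\to0$, and put $\varphi_0=0$. We have
$$|\Delta_a(\varphi_n,\varphi_{n+1})|\le|k_a\circ\varphi_n|+|k_a\circ\varphi_{n+1}|,$$
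so each consecutive pair satisfies (10) by Lemma 5.

If $\varphi_n\neq\varphi_{n+1}$, Proposition 7 joins each of them to their common midpoint. If they are equal, use the constant path. In either case we get a path from $\varphi_n$ to $\varphi_{n+1}$, each of whose points is within $d(\varphi_n,\varphi_{n+1})$ of one of the two ends.

Run these paths on the intervals $[1-2^{-n},1-2^{-n-1}]$, and assign the value $\varphi$ at time $1$. The $n$-th path tends to $\varphi$ uniformly as $n\to\infty$, so the result is $d$-continuous on $[0,1]$. By Lemma 1 it gives a norm continuous path from the rank one operator $f\mapsto f(0)$ to $C_\varphi$. ∎

## 6. The spaces $H^p$

Let $1<p<\infty$. The operator norm of $H^p$ induces the same topology on $\mathcal S$ for all such $p$. Indeed, if $C_{\varphi_n}\to C_\varphi$ on one $H^p$, then $\varphi_n(0)\to\varphi(0)$. The differences are therefore uniformly bounded on each $H^r$. The Riesz–Thorin theorem, applied after the Riesz projection, gives convergence on every $H^q$ with $1<q<\infty$.

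So Theorem B and Theorem C(2) hold on $H^p$. The gliding hump argument of [10] gives Theorem A under a formally weaker hypothesis.

**Corollary 8.** *Let $1<p<\infty$. Suppose $T=C_\psi-C_\varphi$ is not bounded below on any subspace of $H^p$ isomorphic to $\ell^p$; for example, $T$ is compact or strictly singular. Then $C_\varphi$ and $C_\psi$ are joined by a norm continuous path of composition operators on $H^p$.*

*Proof.* Let $g_a=k_a^{2/p}$, a unit vector in $H^p$. We first show that $\|Tg_a\|_p\to0$ as $|a|\to1$.

Otherwise there are $a_n\to\alpha\in\mathbb T$ with $\inf_n\|Tg_{a_n}\|_p>0$. Both $g_{a_n}$ and $Tg_{a_n}$ tend to $0$ almost everywhere on $\mathbb T$, since $\varphi\ne\alpha$ and $\psi\ne\alpha$ almost everywhere. By the gliding hump argument (cf. [10, §2]), a bounded sequence in $L^p$ that is bounded below in norm and tends to $0$ almost everywhere has a subsequence equivalent to the unit vector basis of $\ell^p$. Applying this twice shows that $T$ is bounded below on a copy of $\ell^p$, contrary to the hypothesis.

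The map $x\mapsto x^{2/p}$ is injective on the closed right half-plane and has nonzero derivative away from $0$. By homogeneity and compactness, nonzero $x,y$ in that half-plane satisfy
$$|x^{2/p}-y^{2/p}|\ge c_p|x-y|\max(|x|,|y|)^{2/p-1}.$$
Put $R=\max(|k_a\circ\varphi|,|k_a\circ\psi|)$ and $\beta=|Tk_a|/R\le2$. Then $|Tg_a|^p\ge c_p^p\beta^pR^2$. For every $\varepsilon>0$ we have $\beta^2\le\varepsilon^2+4\varepsilon^{-p}\beta^p$, so
$$\|Tk_a\|_2^2\le\varepsilon^2\|R\|_2^2+4(c_p\varepsilon)^{-p}\|Tg_a\|_p^p .$$
Since $\|R\|_2$ is bounded in $a$, it follows that $\|Tk_a\|_2\to0$. By (1) and Lemma 1, $T$ is compact on $H^2$. Theorem A now applies. ∎
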